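\documentclass{article}
\usepackage[margin=2.5cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Pb}{\mathbb{P}}
\newcommand{\eps}{\varepsilon}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\msr}{msr}

\title{Orthonormal representations of graphs with no large clique}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Suppose that every $t$ of the unit vectors $x_1,\dots,x_n\in\R^d$ include an orthogonal pair. How small can $d$ be, and how long can $x_1+\dots+x_n$ be? These questions go back to Erd\H{o}s and Lov\'asz. We answer both asymptotically whenever $(\ln n)^{\omega(1)}\le t\le n^{o(1)}$: the least dimension is $(2+o(1))\ln^2 n/\ln t$, and the greatest length is $(\frac12+o(1))\,n\sqrt{\ln t/\ln n}$. In this range we also determine the extremal minimum semidefinite rank and Lov\'asz $\vartheta$-function for both $K_t$-free and $K_{t,t}$-free graphs. The main tool is a counting version of the Frankl--R\"odl theorem with the optimal constant in the exponent. Finally, we find the order of both parameters for $K_{3,s}$-free graphs, settling the first case of a problem of Balla, Letzter and Sudakov.
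\end{abstract}

\section{Introduction}

An \emph{orthonormal representation} of a graph $G$ in $\R^d$ assigns a unit vector $f(v)\in\R^d$ to each vertex, so that distinct non-adjacent vertices receive orthogonal vectors. The least possible $d$ is the \emph{minimum semidefinite rank} $\msr(G)$. Lov\'asz \cite{L79} showed that his $\vartheta$-function satisfies
\[
\vartheta(\overline G)=\max_{f,u}\sum_{v\in V(G)}\ip{u}{f(v)}^2,
\]
where $f$ ranges over orthonormal representations of $G$ and $u$ over unit vectors. Following Balla, Letzter and Sudakov \cite{BLS}, we write $\lambda(n,H)$ for the largest value of $\vartheta(\overline G)$, and $\rho(n,H)$ for the smallest value of $\msr(G)$, among $n$-vertex graphs $G$ with no copy of $H$.

\subsection{The problem of Lov\'asz}

Lov\'asz asked how long the sum of $n$ unit vectors can be if every three of them include an orthogonal pair. The answer is $\Theta(n^{2/3})$, by work of Konyagin \cite{K81} and Alon \cite{A94}, and correspondingly $\lambda(n,K_3)=\Theta(n^{1/3})$. For larger fixed cliques, Alon and Kahale \cite{AK} proved $\lambda(n,K_t)=O(n^{1-2/t})$, while Feige \cite{F97} gave the lower bound $n^{1-O(1/\log t)}$. It was asked in \cite{BLS} whether complete bipartite graphs behave differently from cliques. Balla \cite{B23} then proved $\lambda(n,K_{t,t})\ge n^{1-O(\log\log t/\log t)}$.

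Our first result is an asymptotic formula for large $t$, and it is the same for both forbidden graphs.

\begin{theorem}\label{thm:theta}
For every $\eps>0$ there is $C$ such that if $n\ge3$, $(\ln n)^C\le t\le n^{1/C}$ and $H\in\{K_t,K_{t,t}\}$, then
\[
\lambda(n,H)=(1\pm\eps)\,\frac{n\ln t}{4\ln n}.
\]
Moreover, the greatest length of a sum of $n$ unit vectors, every $t$ of which include an orthogonal pair, is $(1\pm\eps)\frac n2\sqrt{\ln t/\ln n}$.
\end{theorem}

The upper bound uses the rounding method of Karger, Motwani and Sudan \cite{KMS}. The constant $4$ also appears in a recent colouring bound of Deguchi, Kawarabayashi, Yoneda and Yoneda \cite{DKYY} for graphs of fixed vector chromatic number. For the lower bound we sample points at random, as Feige, Langberg and Schechtman \cite{FLS} did for vector colourings. A vector colouring only imposes inequalities on inner products, whereas we need equalities. This is the main difficulty.

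The dependence of $\lambda(n,K_{t,s})$ on $n$ for fixed $s\ge t\ge3$ is also raised in \cite{BLS}. For $t=3$, the bounds obtained there are $\Omega(n^{1/3})$ and $O(n^{5/12})$. A short separate argument closes this gap.

\begin{theorem}\label{thm:K3s}
For fixed $s\ge3$, we have $\lambda(n,K_{3,s})=\Theta(n^{1/3})$ and $\rho(n,K_{3,s})=\Theta(n)$.
\end{theorem}

\subsection{The problem of Erd\H{o}s}

Let $\alpha(d,t)$ be the largest number of distinct unit vectors in $\R^d$ such that every $t+1$ of them include an orthogonal pair. Rosenfeld \cite{R91} confirmed the guess of Erd\H{o}s that $\alpha(d,2)=2d$. F\"uredi and Stanley \cite{FS} showed that $\alpha(d,t)$ can exceed $dt$, and Alon and Szegedy \cite{AS} constructed examples of size $d^{\Omega(\log t/\log\log t)}$. In terms of graphs, it is shown in \cite{BLS} that $\rho(n,K_t)=\Omega(n^{3/t})$, and in \cite{B23} that $\rho(n,K_{t,t})\le n^{O(\log\log t/\log t)}$. Our main result determines both quantities for large $t$.

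\begin{theorem}\label{thm:rank}
For every $\eps>0$ there is $C$ such that if $n\ge3$, $(\ln n)^C\le t\le n^{1/C}$ and $H\in\{K_t,K_{t,t}\}$, then
\[
\rho(n,H)=(1\pm\eps)\,\frac{2\ln^2n}{\ln t}.
\]
Similarly, if $d\ge2$ and $d^C\le t\le e^{d/C}$, then
\[
\alpha(d,t)=\exp\Big((1\pm\eps)\sqrt{\tfrac12\,d\ln t}\Big).
\]
\end{theorem}

For example, when $\ln t=\sqrt{\ln n}$, the bound of \cite{B23} is $\exp(O(\sqrt{\ln n}\,\ln\ln n))$, while the true value is $(2+o(1))\ln^{3/2}n$.

\subsection{Prescribed inner products}

Both constructions rest on one counting theorem. Let $\nu$ be the measure that gives masses $\frac14,\frac12,\frac14$ to $-1,0,1$, and let $\nu^m$ be its $m$-th power.

\begin{theorem}\label{thm:count}
There is an absolute constant $K$ such that for every $\eps>0$ there is $C$ with the following property. Let $C\sqrt m\le R\le m/C$, let $z$ be an integer with $|z|\le R$, and let $\mathcal A,\mathcal B\subseteq\{-1,0,1\}^m$ have $\nu^m$-measure at least $e^{-R}$. If $X,Y$ are independent with law $\nu^m$, then
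\[
\Pb\big(\ip XY=z\mid X\in\mathcal A,\ Y\in\mathcal B\big)\ \ge\ m^{-K}\exp\Big(-(2+\eps)\frac{(R+|z|)^2}{m}\Big).
\]
\end{theorem}

The constant $2$ cannot be lowered, since the two bounds in Theorem \ref{thm:rank} match. Frankl and R\"odl \cite{FR} proved that such sets contain pairs with a prescribed intersection, and they counted the pairs up to an exponential factor. Klartag and Regev \cite{KR} studied orthogonal pairs between fairly large subsets of the sphere. Chakrabarti and Regev \cite{CR} treated approximate inner products.

We prove Theorem \ref{thm:count} in Section \ref{sec:count} and deduce Theorem \ref{thm:rank} in Section \ref{sec:rank}. Theorems \ref{thm:theta} and \ref{thm:K3s} are proved in Section \ref{sec:theta}, and we end with some remarks. Constants in $O(\cdot)$ are absolute unless stated otherwise, and we assume that $\eps<1$.

\section{Counting pairs with a prescribed inner product}\label{sec:count}

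Call a probability measure $p$ on $\{-1,0,1\}^m$ \emph{$R$-flat} if $p\le e^R\nu^m$ pointwise. Let $\delta(m,R,z)$ be the minimum of $\Pb(\ip XY=z)$ over independent $X,Y$ with $R$-flat laws. Let $\delta(m,R)$ be the minimum of $\delta(m,R,z)$ over integers $|z|\le R$. To prove Theorem \ref{thm:count}, it suffices to bound $\delta(m,R,z)$ from below.

We first show that $\ip XY$ lands near $z$ with the required probability. We then correct the error on a small block of coordinates, by induction on $m$.

\subsection{Flat measures}

\begin{lemma}\label{lem:flat}
Let $R\ge1$ and let $X$ have an $R$-flat law $p$. Let $a_i$ and $v_i$ be the mean and variance of $X_i$ given $X_1,\dots,X_{i-1}$, and put $a=(a_1,\dots,a_m)$. Then
\[
\|\E X\|^2\le R,\qquad \E\|a\|^4=O(R^2),\qquad \E\sum_i|v_i-\tfrac12|=O(\sqrt{mR}).
\]
\end{lemma}

\begin{proof}
We have $\sum_x\nu(x)e^{sx}=\cosh^2(s/2)\le e^{s^2/4}$. Jensen's inequality therefore gives $\ip y{\E X}\le R+\|y\|^2/4$ for every $y$. The first bound follows by taking $y=2\E X$.

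Let $p_i$ be the conditional law of $X_i$, and put $h_i=1-\sum_x\sqrt{p_i(x)\nu(x)}$. The total variation distance between $p_i$ and $\nu$ is at most $\sqrt{2h_i}$, so $|a_i|$ and $|v_i-\frac12|$ are $O(\sqrt{h_i})$. The product
\[
\prod_{i=1}^m\frac{\sqrt{\nu(X_i)/p_i(X_i)}}{1-h_i}
\]
has mean $1$, and it is at least $\exp(\sum_ih_i-R/2)$. Hence $\Pb(\sum_i h_i\ge R/2+s)\le e^{-s}$, which gives $\E(\sum_ih_i)^2=O(R^2)$. The other two bounds follow, the last one by Cauchy--Schwarz.
\end{proof}

\begin{lemma}\label{lem:cov}
Let $R\ge1$ and $\theta\ge2$, and let $X$ have an $R$-flat law. There is an event $E$ of probability at least $e^{-2R/\theta}$ such that, conditioned on $E$, the variance of $\ip Xu$ is at most $6\theta$ for every unit vector $u$.
\end{lemma}

\begin{proof}
Write $\mu_E=\E[X\mid E]$, and choose $E$ to maximise $\|\mu_E\|^2+\theta\ln\Pb(E)$. Put $\ell=-\ln\Pb(E)$. Comparing $E$ with the whole space and using Lemma \ref{lem:flat}, we get $\theta\ell\le\|\mu_E\|^2\le R+\ell$. Thus $\ell\le2R/\theta$.

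Split $E$ into parts $E_1,E_2$ of conditional probabilities $s$ and $1-s$. By the maximality of $E$,
\[
s\|\mu_{E_1}-\mu_E\|^2\le s\|\mu_{E_1}\|^2+(1-s)\|\mu_{E_2}\|^2-\|\mu_E\|^2
\le\theta\Big(s\ln\frac1s+(1-s)\ln\frac1{1-s}\Big)\le\theta s\ln\frac es.
\]
Taking $E_1=E\cap\{\ip{X-\mu_E}{u}\ge r\}$ with $r>0$ gives $s\le e^{1-r^2/\theta}$. The same holds for $-u$. Integrating these tails bounds the variance by $2e\theta\le6\theta$.
\end{proof}

\subsection{Landing in a short interval}

In the next proof we couple the two vectors one coordinate at a time, in the manner of Marton \cite{M86}. Inequality \eqref{eq:maxcor} is a sequential form of the tensorisation of maximal correlation \cite{W75}.

\begin{lemma}\label{lem:window}
For every $\eps>0$ there is $C$ such that if $C\sqrt m\le R\le m/C$, $|z|\le2R$, and $X,Y$ are independent with $R$-flat laws, then
\[
\Pb\big(|\ip XY-z|\le\eps R\big)\ge\exp\Big(-\frac{2(R+|z|)^2+\eps R^2}{m}\Big).
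\]
\end{lemma}

\begin{proof}
Fix $\eta>0$, small in terms of $\eps$. The notation $o(\cdot)$ refers to $C\to\infty$, so that $R/m\to0$ and $R^2/m\to\infty$. Apply Lemma \ref{lem:cov} to both vectors with $\theta=\eta R$. This costs a factor $e^{-4/\eta}=e^{-o(R^2/m)}$. We may therefore assume that the laws $p,q$ of $X,Y$ are $(1+o(1))R$-flat and have variance at most $6\eta R$ in every direction.

Let $a_i,v_i$ be as in Lemma \ref{lem:flat}, and let $b_i,w_i$ be the corresponding quantities for $Y$. Put
\[
\mu=\E X=\E a,\qquad \mu'=\E Y=\E b,\qquad z_0=\ip\mu{\mu'},\qquad \gamma=\frac{4(z-z_0)}m.
\]
Then $|z_0|\le(1+o(1))R$ and $|\gamma|=O(R/m)=o(1)$. Define a measure $\pi$ whose density with respect to $p\times q$ is
\[
L=\prod_{i=1}^m(1+\gamma U_i),\qquad U_i=(X_i-a_i)(Y_i-b_i).
\]
Let $\mathcal F_i$ be generated by the first $i$ coordinates of both vectors. Under $\pi$, given $\mathcal F_{i-1}$, the pair $(X_i,Y_i)$ has law $p_i(x)q_i(y)(1+\gamma(x-a_i)(y-b_i))$, whose marginals are the conditional laws $p_i$ and $q_i$. Thus $\pi$ is a probability measure with marginals $p$ and $q$. Below, $\E$ refers to $p\times q$ and $\E_\pi$ to $\pi$.

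We claim that vector-valued functions $\phi(X)$ and $\psi(Y)$ satisfy
\begin{equation}\label{eq:maxcor}
\big|\E_\pi\ip\phi\psi-\E\ip\phi\psi\big|\le|\gamma|\,\big(\E\|\phi\|^2\,\E\|\psi\|^2\big)^{1/2}.
\end{equation}
Let $\phi_i,\psi_i$ be the increments of the Doob martingales of $\phi,\psi$ under $p,q$. They remain martingale increments under $\pi$, so the left-hand side equals $|\sum_i\E_\pi\ip{\phi_i}{\psi_i}|$. Moreover,
\[
\E_\pi\big[\ip{\phi_i}{\psi_i}\mid\mathcal F_{i-1}\big]
=\gamma\,\big\langle\E[(X_i-a_i)\phi_i\mid\mathcal F_{i-1}],\ \E[(Y_i-b_i)\psi_i\mid\mathcal F_{i-1}]\big\rangle.
\]
Since $v_i,w_i\le1$, Cauchy--Schwarz gives \eqref{eq:maxcor}.

The coordinates of $X-a$ are uncorrelated and have variance at most $1$. Hence $a$ has variance $O(\eta R)$ in every direction, and the same holds for $b$. Writing $\ip ab-z_0=\ip{a-\mu}b+\ip\mu{b-\mu'}$, we obtain
\[
\E(\ip ab-z_0)^2=O(\eta R)\big(\E\|b\|^2+\|\mu\|^2\big)=O(\eta R^2).
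\]
Now apply \eqref{eq:maxcor} to the pairs $(a,b)$ and $(a\otimes a,b\otimes b)$. By Lemma \ref{lem:flat}, passing from $\E$ to $\E_\pi$ changes this expectation by $O(|\gamma|R^2)$. Thus $\E_\pi|\ip ab-z_0|=O(\sqrt\eta R)$.

Put $V=\sum_iv_iw_i$. Lemma \ref{lem:flat} gives $\E_\pi|V-m/4|=O(\sqrt{mR})=o(m)$. Since $\E_\pi[X_iY_i\mid\mathcal F_{i-1}]=a_ib_i+\gamma v_iw_i$, the difference $\ip XY-\ip ab-\gamma V$ is a martingale of variance at most $m$. As $z_0+\gamma m/4=z$, we conclude that
\[
\E_\pi|\ip XY-z|=O(\sqrt\eta R)+o(R).
\]
So if $\eta$ is small enough, then $\pi(|\ip XY-z|\le\eps R)\ge3/4$.

Finally, $\E_\pi[\ln(1+\gamma U_i)\mid\mathcal F_{i-1}]=\frac12\gamma^2v_iw_i+O(|\gamma|^3)$, and each logarithm is $O(|\gamma|)$. Therefore
\[
\E_\pi\big|\ln L-\gamma^2m/8\big|=o(\gamma^2m)+O(|\gamma|\sqrt m)=o(R^2/m).
\]
Here $\gamma^2m/8=2(z-z_0)^2/m$. Thus with $\pi$-probability at least $1/2$ we have both $|\ip XY-z|\le\eps R$ and $\ln L\le(2(R+|z|)^2+o(R^2))/m$. Dividing by this bound on $L$ proves the lemma.
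\end{proof}

\subsection{Removing the error}

There is an obstacle to correcting the error on a small block. Once the other coordinates of $X$ are known, the block may be completely determined, as happens when $X$ is drawn from a code. The zeros of $Y$ overcome this. Where $Y_i=0$, we never need to reveal $X_i$, and these hidden coordinates keep the last block random.

\begin{lemma}\label{lem:reduce}
There is an absolute constant $A\ge2$ such that for all $0<\beta\le\kappa\le1/A$ there is $C$ with the following property. If $C\sqrt m\le R\le m/C$ and $z$ is an integer with $|z|\le R$, then for some $m'\in[\beta m/2,2\beta m]$,
\[
\delta(m,R,z)\ge\exp\Big(-\frac{2(R+|z|)^2+A\kappa R^2}m\Big)\,\delta\Big(m',\frac{A\beta R}\kappa\Big).
\]
\end{lemma}

\begin{proof}
Let $X,Y$ be independent with $R$-flat laws $p,q$. Independently of everything else, put each coordinate into one of four blocks $B_1,B_2,I,N$, with probabilities $\kappa,\kappa,\beta,1-2\kappa-\beta$. Set
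\[
B=B_1\cup B_2,\quad J=\{i\in B_1:Y_i=0\},\quad J'=\{i\in B_2:X_i=0\},\quad T=B\setminus J,\quad T'=B\setminus J'.
\]
Let $\mathcal W$ consist of the partition, the sets $T,T'$, and the restrictions $X_T,Y_{T'}$. Since $B_1\subseteq T'$ and $B_2\subseteq T$, these restrictions already determine $J$ and $J'$. Hence, given $\mathcal W$, the vectors $X,Y$ are independent, with laws $p(\cdot\mid X_T)$ and $q(\cdot\mid Y_{T'})$. Also $\ip{X_B}{Y_B}$ is determined by $\mathcal W$.

Let $\Delta$ be the relative entropy, with respect to $\nu^I$, of the law of $X_I$ given $\mathcal W$ and $X_N$. Define $\Delta'$ in the same way for $Y$. We first show that
\begin{equation}\label{eq:erase}
\E\Delta=O(\beta R/\kappa).
\end{equation}

For $U\subseteq[m]$, let $F(U)$ be the relative entropy of the law of $X_U$ with respect to $\nu^U$, so that $0\le F(U)\le R$. For $i\notin U$, the increment $F(U\cup\{i\})-F(U)$ is the expected relative entropy of $X_i$ given $X_U$. It lies in $[0,\ln4]$, and by convexity it increases with $U$. Put $\bar J=[m]\setminus J$ and
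\[
\partial_i=F(\bar J\cup\{i\})-F(\bar J\setminus\{i\}).
\]
This depends only on $J\setminus\{i\}$, so it is independent of the block containing $i$. Note that $\bar J\setminus I=T\cup N$ and that $J$ is independent of $X$. Telescoping therefore gives
\[
\E\Delta=\E\big[F(\bar J)-F(\bar J\setminus I)\big]\le\E\sum_{i\in I}\partial_i=\beta\sum_i\E\partial_i.
\]
Let $s_i$ be the probability that $Y_i=0$, given $B_1\setminus\{i\}$ and $Y_{B_1\setminus\{i\}}$. Telescoping again,
\[
R\ge\E\big[F([m])-F(\bar J)\big]\ge\E\sum_{i\in J}\partial_i=\kappa\sum_i\E[s_i\partial_i].
\]
Let $F'$ be the analogue of $F$ for $Y$. If $s_i<1/4$, then the conditional law of $Y_i$ has relative entropy at least $1/8$, by Pinsker's inequality. Thus
\[
\sum_i\Pb(s_i<\tfrac14)\le\frac8{1-\kappa}\,\E\sum_{i\notin B_1}\big(F'(B_1\cup\{i\})-F'(B_1)\big)\le16R.
\]
It follows that $\sum_i\E\partial_i\le4R/\kappa+16R\ln4$, which proves \eqref{eq:erase}. The same bound holds for $\Delta'$.

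We next claim that, with probability at least $1/2$, the data $\mathcal W$ satisfy all of the following.
\begin{enumerate}
\item[(i)] $|N|\ge(1-4\kappa)m$ and $\beta m/2\le|I|\le2\beta m$.
\item[(ii)] $|\ip{X_B}{Y_B}|=O(\kappa R)$.
\item[(iii)] The conditional laws of $X_N$ and $Y_N$ are $(R+\ln100)$-flat.
\item[(iv)] $\E[\Delta\mid\mathcal W]$ and $\E[\Delta'\mid\mathcal W]$ are $O(\beta R/\kappa)$.
\end{enumerate}
Item (i) holds with high probability because $m\ge C^4$. For (ii), the difference $\ip XY-\ip ab$ is a martingale of variance at most $m$, so $\E|\ip XY|=O(R)$ by Lemma \ref{lem:flat}. Given $X$ and $Y$, the sum $\ip{X_B}{Y_B}$ has mean $2\kappa\ip XY$ and variance at most $m$. Hence $\E|\ip{X_B}{Y_B}|=O(\kappa R)$, and Markov's inequality applies. For (iii), the set $T$ is independent of $X$, so $p(X_T)\ge\nu^T(X_T)/100$ with probability at least $0.99$. In that case $p(x_N\mid X_T)\le100e^R\nu^N(x_N)$ for all $x_N$, and the argument for $Y$ is the same. Item (iv) follows from \eqref{eq:erase} and Markov's inequality.

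Fix such $\mathcal W$. By (iv), there is an event depending only on $X_N$, of probability at least $1/2$, on which $\Delta=O(\beta R/\kappa)$. Condition on it, and on the corresponding event for $Y_N$. The vectors $X_N,Y_N$ remain independent, and their laws are $(R+6)$-flat. Apply Lemma \ref{lem:window} to them, with $\beta$ in place of $\eps$ and with target $z-\ip{X_B}{Y_B}$. By (ii), this target is at most $2R$ in absolute value if $A$ is large. Using (i) and (ii), we find that with probability at least
\[
\exp\Big(-\frac{2(R+|z|)^2+O(\kappa R^2)}m\Big),
\]
the integer $z'=z-\ip{X_B}{Y_B}-\ip{X_N}{Y_N}$ satisfies $|z'|\le2\beta R$.

Now fix $X_N$ and $Y_N$ as well. Then $X_I$ and $Y_I$ are independent. If a law $r$ has relative entropy $\Delta$ with respect to $\nu^I$, then the positive part of $\ln(r/\nu^I)$ has $r$-mean at most $\Delta+1$. So $r$ becomes $(2\Delta+3)$-flat after conditioning on an event of probability at least $1/2$. Consequently, for $A$ large, $\ip{X_I}{Y_I}=z'$ with probability at least $\frac14\delta(|I|,A\beta R/\kappa)$. The constant factors lost along the way are absorbed by $\exp(-\kappa R^2/m)$ when $C$ is large.
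\end{proof}

To start the induction we use the following theorem of Frankl and R\"odl \cite{FR}. For each $\eta\in(0,1/4)$ there is $c>0$ such that if $\eta k\le\ell\le(1/2-\eta)k$, and $\mathcal A,\mathcal B\subseteq\{0,1\}^k$ have no pair with inner product $\ell$, then $|\mathcal A||\mathcal B|\le(4-c)^k$.

\begin{lemma}\label{lem:base}
There are $c_0>0$ and $m_0\ge3$ such that $\delta(m,c_0m)\ge e^{-3m}$ for all $m\ge m_0$.
\end{lemma}

\begin{proof}
If $p$ is $R$-flat, then the set $\{x:p(x)\ge\nu^m(x)/2\}$ has $\nu^m$-measure at least $e^{-R}/2$. Each of its points has $p$-mass at least $4^{-m}/2$. It therefore suffices to show that, as $m\to\infty$, any two sets $\mathcal A,\mathcal B$ of measure $e^{-o(m)}$ contain a pair with any given integer inner product $z=o(m)$. Call a set \emph{large} if its density is $e^{-o(m)}$.

The measure $\nu^m$ is the law of the coordinatewise product $\sigma\xi$, where $\sigma\in\{\pm1\}^m$ and $\xi\in\{0,1\}^m$ are uniform and independent. By averaging, there is a large set of $\sigma$ for which $\{\xi:\sigma\xi\in\mathcal A\}$ is large. Similarly there is a large set of $\sigma'$ for $\mathcal B$. By Chernoff's bound, we can choose such $\sigma,\sigma'$ that agree on a set $P$ of size $(\frac12+o(1))m$ and disagree on its complement $Q$.

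By the same reasoning we can fix $\xi_Q$ and $\xi'_Q$, each with a large set of admissible extensions to $P$, such that $\xi_Q$ has $(\frac14+o(1))m$ ones and $\ip{\xi_Q}{\xi'_Q}=(\frac18+o(1))m$. Then $\ell=z+\ip{\xi_Q}{\xi_Q'}=(\frac14+o(1))|P|$. The Frankl--R\"odl theorem provides extensions with $\ip{\xi_P}{\xi'_P}=\ell$, and for these $\ip{\sigma\xi}{\sigma'\xi'}=z$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:count}]
We first obtain a bound with a poor constant in the exponent. Take $\kappa=1/A$ and $\beta=1/(4A^4)$ in Lemma \ref{lem:reduce}. Let $C_0\ge3$ be the resulting constant, enlarged so that $C_0\ge2A^2/c_0$ and $\beta C_0^4\ge2m_0$. Put $K_0=3C_0^2$ and $K=6C_0^4$. We show by induction on $m$ that
\begin{equation}\label{eq:crude}
\delta(m,R)\ge m^{-K}\exp(-K_0R^2/m)\qquad\text{for }m\ge m_0\text{ and }R\le c_0m.
\end{equation}
If $m<C_0^4$ or $R>m/C_0$, this follows from Lemma \ref{lem:base}. Otherwise, put $R_1=\max(R,C_0\sqrt m)\le m/C_0$, and apply Lemma \ref{lem:reduce} with $R_1$. The new parameters $m'$ and $R'=A^2\beta R_1$ satisfy
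\[
m_0\le m'\le m/2,\qquad R'\le c_0m',\qquad \frac{R'^2}{m'}\le\frac{R_1^2}{2m}.
\]
The induction hypothesis gives
\[
\delta(m,R)\ge\delta(m,R_1)\ge2^Km^{-K}\exp\big(-(9+K_0/2)R_1^2/m\big).
\]
Since $9+K_0/2\le K_0$, $R_1^2/m\le R^2/m+C_0^2$ and $2^K\ge e^{K_0C_0^2}$, this proves \eqref{eq:crude}.

Now, given $\eps$, choose $\kappa=\eps/(2A)$, and then choose $\beta\le\kappa$ with $2K_0A^2\beta/\kappa^2\le\eps/2$. Apply Lemma \ref{lem:reduce} once more. If $C$ is large, then \eqref{eq:crude} applies to the last factor and bounds it below by $m^{-K}\exp(-\eps R^2/(2m))$. The theorem follows.
\end{proof}

\section{Minimum semidefinite rank}\label{sec:rank}

We turn Theorem \ref{thm:count} into a construction by random sampling. The union bound uses the fingerprint argument of Kleitman and Winston \cite{KW} and of Alon and R\"odl \cite{AR}.

\begin{lemma}\label{lem:sample}
For every $\eps>0$ there is $C$ with the following property. Let $C\sqrt m\le R\le m/C$, let $z$ be an integer with $|z|\le R$, and suppose that
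\[
t\ge m^C,\qquad \ln t\ge(2+\eps)\frac{(R+|z|)^2}m,\qquad n\le e^{R-2}.
\]
Then there are distinct nonzero $x_1,\dots,x_n\in\{-1,0,1\}^m$ with $\frac1n\sum_i\|x_i\|^2\le(1+\eps)m/2$ such that the graph on $[n]$ in which $i\sim j$ whenever $\ip{x_i}{x_j}\ne z$ contains neither $K_t$ nor $K_{t,t}$.
\end{lemma}

\begin{proof}
Sample the $x_i$ independently from $\nu^m$. For large $C$, with probability at least $1/2$ they are distinct, nonzero and satisfy the bound on the norms. It suffices to show that the graph is unlikely to contain $K_{k,k}$, where $k=\lfloor t/2\rfloor$.

Let $\delta$ be the lower bound in Theorem \ref{thm:count}, applied with $\eps/2$. Then $1/\delta\le m^Kt^{1-\eps/6}$. So for large $C$, the integer $s=\lfloor R/\delta\rfloor+1$ satisfies $Rs\le k$.

For $S\subseteq[n]$, let $\mathcal A_S$ be the set of $y$ with $\ip{x_i}y\ne z$ for all $i\in S$. If $\nu^m(\mathcal A_S)<e^{-R}$, put $\mathcal Q_S=\mathcal A_S$. Otherwise, let $\mathcal Q_S$ be the set of $x$ whose inner product with $y$ equals $z$ for less than a $\delta$-fraction (in measure) of $y\in\mathcal A_S$. By Theorem \ref{thm:count}, we have $\nu^m(\mathcal Q_S)<e^{-R}$ in both cases.

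Suppose there is a copy of $K_{k,k}$ with sides $U,V$, and start with $S=\emptyset$. As long as $\nu^m(\mathcal A_S)\ge e^{-R}$ and some $i\in U\setminus S$ has $x_i\notin\mathcal Q_S$, add $i$ to $S$. Each step multiplies $\nu^m(\mathcal A_S)$ by at most $1-\delta$, so the process stops with $|S|\le s$. At that point $\mathcal Q_S$ contains $x_i$ either for all $i\in V$ or for all $i\in U\setminus S$.

Thus, for some $S$ of size at most $s$, there are $k-s$ indices outside $S$ whose vectors lie in $\mathcal Q_S$. Since $\mathcal Q_S$ depends only on the vectors indexed by $S$, the probability of this is at most
\[
2n^s\,n^{k-s}e^{-R(k-s)}\le2e^{-2k+Rs}\le2e^{-k}<\tfrac12.\qedhere
\]
\end{proof}

In the other direction we intersect a representation with a random spherical cap, following \cite{KMS}. We use Tur\'an's theorem in the following form. If $G$ is $K_t$-free and $W\subseteq V(G)$ contains $\bar e(W)$ ordered pairs of distinct non-adjacent vertices, then
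\begin{equation}\label{eq:turan}
|W|^2\le t\big(|W|+\bar e(W)\big).
\end{equation}

\begin{lemma}\label{lem:cap}
If a $K_t$-free graph on $n$ vertices has an orthonormal representation in $\R^d$, where $d\ge2$, then
\[
n\le4dt\exp\sqrt{\tfrac12\,d\ln(8d^2t)}.
\]
\end{lemma}

\begin{proof}
Let $\xi$ be a uniformly random unit vector, and put $\mu(h)=\Pb(\xi_1\ge h)$. The cap $\{\xi_1\ge h\}$ has area at least that of its base, and it lies in a ball of radius $\sqrt{1-h^2}$. Hence
\[
\tfrac1{2d}(1-h^2)^{(d-1)/2}\le\mu(h)\le(1-h^2)^{(d-1)/2}.
\]
Choose $y\in(0,1)$ with $(1-y^2)^{(d-1)/2}=1/(8d^2t)$, and let $h^2=y/(1+y)$. Then
\[
\frac{\mu(\sqrt2h)}{\mu(h)^2}\le4d^2\Big(\frac{1-2h^2}{(1-h^2)^2}\Big)^{(d-1)/2}=4d^2(1-y^2)^{(d-1)/2}=\frac1{2t}.
\]
Put $W=\{v:\ip\xi{f(v)}\ge h\}$. Two non-adjacent vertices $v,w$ both lie in $W$ with probability at most $\mu(\sqrt2h)$, because $f(v)+f(w)$ has length $\sqrt2$. Taking expectations in \eqref{eq:turan} gives
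\[
n^2\mu(h)^2\le tn\mu(h)+tn^2\mu(\sqrt2h).
\]
Therefore $n\le2t/\mu(h)\le4dt(1+y)^{(d-1)/2}$. Since $y^2\le2\ln(8d^2t)/(d-1)$, the lemma follows.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:rank}]
It suffices to obtain relative error $O(\eps)$. We take $C$ much larger than the constant in Lemma \ref{lem:sample}, which also forces $n$, $d$ and $t$ to be large.

For the upper bound on $\rho(n,H)$, apply Lemma \ref{lem:sample} with $z=0$, $R=\ln n+2$ and $m=\lceil(2+\eps)R^2/\ln t\rceil$. Its hypotheses hold because $R^2/m=\Omega(\ln t)$, $R/m\le1/C$ and $m\le\ln^3n$. The normalised vectors form an orthonormal representation of an $H$-free graph in $\R^m$.

For the lower bound, note that an $H$-free graph is $K_{2t}$-free. If it had a representation in dimension $d\le(2-\eps)\ln^2n/\ln t$, then Lemma \ref{lem:cap} would give $\ln n\le(\sqrt{1-\eps/2}+O(1/C))\ln n$, a contradiction.

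For $\alpha(d,t)$, apply Lemma \ref{lem:sample} with $z=0$, $m=d$ and $R=\sqrt{d\ln t/(2+\eps)}$. This gives $\alpha(d,t)\ge\lfloor e^{R-2}\rfloor$. The matching upper bound is Lemma \ref{lem:cap} with $t+1$ in place of $t$, since $\ln d\le(\ln t)/C$ and $\ln t\le\sqrt{d\ln t/C}$.
\end{proof}

\section{The Lov\'asz $\vartheta$-function}\label{sec:theta}

\begin{proof}[Proof of Theorem \ref{thm:theta}]
Again it suffices to obtain relative error $O(\eps)$. By Cauchy--Schwarz, every orthonormal representation $f$ of $G$ satisfies $\|\sum_vf(v)\|^2\le n\vartheta(\overline G)$. So it is enough to construct a representation with a long sum and to bound $\vartheta$ from above.

Apply Lemma \ref{lem:sample} with $R=\lceil\ln n\rceil+2$, $z=-R$ and $m=\lceil4(2+\eps)R^2/\ln t\rceil$. The vectors
\[
f(i)=\frac{(x_i,\sqrt R)}{\sqrt{\|x_i\|^2+R}}\in\R^{m+1}
\]
form an orthonormal representation of the resulting $H$-free graph. By convexity, the average of their last coordinates is at least
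\[
\sqrt{\frac R{(1+\eps)m/2+R}}=(1-O(\eps))\sqrt{\frac{\ln t}{4\ln n}}.
\]
This gives both lower bounds.

For the upper bound, let $G$ be $K_{2t}$-free and put $r=(1+\eps)\ln t/(4\ln n)$. Suppose for a contradiction that $\sum_vc_v^2\ge(1+\eps)rn$, where $c_v=\ip u{f(v)}$. Changing signs, we may assume that $c_v\ge0$. The set $U=\{v:c_v^2\ge r\}$ has size at least $\eps rn$.

For $v\in U$, let $g(v)$ be the unit vector in the direction of $f(v)-c_vu$. If $c_v=1$, then $v$ is adjacent to every other vertex of $U$, and we choose the unit vector $g(v)$ arbitrarily. Put $s_{vw}=\ip{g(v)}{g(w)}$. Then $s_{vw}\le-r$ for distinct non-adjacent $v,w\in U$.

Let $\xi$ be a standard Gaussian vector. Put $\tau^2=\ln(4t)/(2r)$ and $W=\{v\in U:\ip\xi{g(v)}\ge\tau\}$. Let $P(s)$ be the probability that two standard Gaussians with correlation $s$ are both at least $\tau$. We need two properties of $P$.

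First, the Hermite expansion writes $P(s)$ as a power series with nonnegative coefficients. Entrywise powers of a Gram matrix are positive semidefinite, so each has nonnegative sum of entries. Hence $\sum_{v,w}P(s_{vw})\ge\sum_{v,w}P(-s_{vw})$.

Second, $P(s)\ge e^{2\tau^2s}P(-s)$ for $0\le s\le1$. This is trivial for $s=1$. For $|s|<1$ and independent standard Gaussians $\zeta,\zeta'$, we have
\[
P(s)=\Pb(\zeta\ge T_s),\qquad T_s=\frac{\sqrt2\,\tau+\sqrt{1-s}\,|\zeta'|}{\sqrt{1+s}}.
\]
If $s\ge0$, then $T_{-s}^2-T_s^2\ge4\tau^2s$. The property follows because $e^{x^2/2}\,\Pb(\zeta\ge x)$ is decreasing.

Together, these give
\[
\E|W|^2=\sum_{v,w}P(s_{vw})\ge\sum_{v,w}P(-s_{vw})\ge e^{2\tau^2r}\,\E\bar e(W)=4t\,\E\bar e(W).
\]
By \eqref{eq:turan} with $2t$ in place of $t$, we get $\E|W|^2\le4t\,\E|W|$, and so $\E|W|\le4t$. On the other hand, $\tau^2/2\le(1-\eps/3)\ln n$ for large $C$. Therefore $\E|W|\ge\eps rn\,\Pb(\zeta\ge\tau)\ge n^{\eps/4}>4t$, a contradiction.
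\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:K3s}]
In this proof the implicit constants depend on $s$. The lower bound on $\lambda$ is proved in \cite{BLS}, and $\rho\le n$ is trivial. Let $M$ be the Gram matrix of an orthonormal representation $f$ of a $K_{3,s}$-free graph $G$ on $n$ vertices. We show that
\begin{equation}\label{eq:frob}
\tr M^2=O(n).
\end{equation}

Put $w(x)=(M^2)_{xx}\ge1$. As $M$ is positive semidefinite with unit diagonal, Cauchy--Schwarz gives $(M^3)_{xx}\ge w(x)^2$. On the other hand, $\tr M^3$ is at most $3\sum_xw(x)$ plus six times the sum of $|M_{xy}M_{yz}M_{zx}|$ over the triangles of $G$. Assign each triangle to the vertex opposite an edge on which $|M|$ is smallest.

Fix $x$, and list its neighbours so that the values $b_i=|M_{xy_i}|$ are non-increasing. A triangle $xy_iy_j$ with $i<j$ that is assigned to $x$ contributes at most $b_ib_j^2$. Let $P_k=\{y_i:2^k\le i<2^{k+1}\}$ and $w_k=2^kb_{2^k}^2$, so that $\sum_kw_k\le2w(x)$. The neighbourhood of $x$ is $K_{2,s}$-free. By counting paths of length two, there are at most $2^l+2^k\sqrt{s2^l}$ edges between $P_k$ and $P_l$. The triangles assigned to $x$ therefore contribute at most
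\[
\sum_{k\le l}\sqrt{w_k}\,w_l\big(2^{-k/2}+\sqrt s\,2^{(k-l)/2}\big)=O\big(w(x)^{3/2}\big).
\]
Hence $\sum_xw(x)^2=O(\sum_xw(x)^{3/2})$, and H\"older's inequality gives \eqref{eq:frob}. Since $(\tr M)^2\le\operatorname{rank}(M)\tr M^2$, the rank of $M$ is $\Omega(n)$.

Now let $u$ be a unit vector. Change signs and order the vertices so that the numbers $c_j=\ip u{f(v_j)}$ are nonnegative and non-increasing. The first $j$ vertices span $O(j^{5/3})$ edges, by the K\H{o}v\'ari--S\'os--Tur\'an theorem. Applying Cauchy--Schwarz and \eqref{eq:frob} to this subgraph, we obtain
\[
(jc_j)^2\le\sum_{k,l\le j}M_{v_kv_l}=O\big(\sqrt{j^{5/3}\cdot j}\big).
\]
Thus $c_j^2=O(j^{-2/3})$, and so $\vartheta(\overline G)=O(n^{1/3})$.
\end{proof}

\section{Concluding remarks}

Theorems \ref{thm:theta} and \ref{thm:rank} do not cover fixed $t\ge4$, and we do not determine the exponents of $\lambda(n,K_t)$ and $\rho(n,K_t)$ in that case. The requirement $t\ge(\ln n)^C$ comes from the factor $m^{-K}$ in Theorem \ref{thm:count} and from the union bound in Lemma \ref{lem:sample}. Some polynomial loss is unavoidable in the first of these, since two random vectors are orthogonal with probability only $\Theta(m^{-1/2})$. It would be interesting to know how small $t$ can be before our formulas fail to give the correct order of magnitude.

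When $t$ is exponential in $d$, the proof of Lemma \ref{lem:cap} gives
\[
\alpha(d,t)\le t\,\Big(1+\sqrt{1-t^{-2/d}}\Big)^{(1+o(1))d/2}.
\]
Theorem \ref{thm:rank} shows that this has the correct leading term as $(\ln t)/d\to0$. We expect it to be sharp for every fixed value of $(\ln t)/d$.

\end{document}
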